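\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diag}{diag}

\title{Optimal epidemic suppression under an ICU constraint\\ on a contact network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Should a lockdown wait until intensive care is full when people differ in whom they meet and in how ill they become? For a homogeneous population, Miclo, Spiro and Weibull showed that it should, and named the optimal policy ``filling the box''. We study the question in the S.I.R.\ model with any number of groups, an arbitrary irreducible contact matrix and group-specific ICU risks, where suppression scales down all contacts. On every such network, filling the box is the exact and unique optimum once capacity is small and the outbreak starts from a small seed. Under separable mixing it is the unique optimum for every capacity and every seed. In both cases it minimizes the accumulated cost at all dates simultaneously, so it remains optimal under any discounting. The principle is nevertheless not universal. There are symmetric networks on which filling the box costs arbitrarily many times more than a single preventive lockdown.
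\end{abstract}

\section{Introduction}

What is the cheapest way to take a society through an epidemic without running out of intensive care? Miclo, Spiro and Weibull (2020) gave an exact answer for the S.I.R.\ model. The planner should do nothing until the ICU capacity is reached, then restrict contacts just enough to stay at capacity, and stop when restrictions are no longer needed. They called this ``filling the box''. Their population is homogeneous, and they list group heterogeneity and network effects among the matters left for future work. The omission matters, because those who spread a disease are often not those who occupy the beds. In a heterogeneous population, herd immunity is a surface rather than a number, an epidemic may have several waves, and the timing of a lockdown affects who becomes immune.

This paper studies the same planning problem on an arbitrary contact network. We obtain three results. First, on every irreducible network and for any profile of ICU risks, filling the box is the unique optimal policy when capacity is small and the initial outbreak is small relative to capacity (Theorem~\ref{T1}). The statement is exact: below a threshold capacity, no other policy saves any cost at all. Second, if mixing is separable, filling the box is the unique optimum for every capacity and every initial outbreak, however susceptibility, infectivity and severity are correlated (Theorem~\ref{T2}). Third, some hypothesis of this kind is necessary. There are networks on which filling the box is worse than a single early lockdown by as large a factor as one likes (Theorem~\ref{T3}).

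The reasoning is easiest to see if time is measured by accumulated social activity. On that clock, a lockdown removes a proportion of the infected in every group, at a price that depends only on the proportion. Postponing the removal does not raise its price, and meanwhile the population acquires immunity. Postponement is therefore best if it leaves no group with less immunity. This need not happen on a network, since a change in timing can move infections from one group to another. We prove that when capacity is small, the immunity that any competing policy loses by falling behind outweighs, in every single group, what it can gain by such redistribution. When capacity is not small, timing can decide whether outbreaks in different communities peak together, and a preventive lockdown can keep them apart.

The analytical literature on this problem has so far treated homogeneous populations. Avram et al.\ (2022) and Freddi and Goreac (2023) study variants with bounded controls and other objectives. Molina and Rapaport (2022) solve the dual problem of minimizing the peak under a budget by means of Green's theorem, and extend the method to a class of planar systems (Molina and Rapaport, 2023). Acemoglu et al.\ (2024) find a policy of the same form in a model of testing. For heterogeneous populations, optimal lockdowns have mainly been computed numerically (e.g., Acemoglu et al., 2021; Richard et al., 2021). Samadi et al.\ (2026) design network controls that respect capacity limits, with safety rather than total cost as the aim. The uncontrolled network model is analyzed by Mei et al.\ (2017) and by Alutto et al.\ (2023), who stress that it is not a monotone system and that its infection curves can have several peaks.

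Closest to our work is Alutto et al.\ (2025). They prove that filling the box is the unique optimum in a homogeneous population whose transmission rate responds monotonically to the state of the epidemic, and they give a numerical counterexample without monotonicity. Their argument, like that of Miclo et al., takes place in the phase plane. Here the state has arbitrarily many dimensions, and a different method is needed. As far as we know, Theorems~\ref{T1} and~\ref{T2} are the first exact solutions of the ICU problem for network S.I.R.\ models.

\section{Model}

The population consists of $d$ groups, with population shares $n_i>0$. Let $x_i(t)$ and $y_i(t)$ be the shares of the total population that belong to group $i$ and are susceptible and infected, respectively. In the absence of regulation, group $j$ transmits to group $i$ at rate $B_{ij}\ge0$. The matrix $B$ is nonzero and irreducible. All groups have the same removal rate, which we set to one by the choice of time unit. Write
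\[
A(x)=\diag(x)B .
\]
A \emph{policy} is a measurable function $u:\RR_+\to[0,1]$, where $u(t)$ is the fraction of normal contacts allowed at date $t$. The dynamic is
\begin{equation}\label{sir}
\dot x=-uA(x)y,\qquad \dot y=uA(x)y-y,\qquad x(0)=n-\eps,\quad y(0)=\eps .
\end{equation}
The \emph{seed} $\eps$ is a nonzero vector with $0\le\eps_i<n_i$. Inequalities between vectors, exponentials of vectors and the product $\circ$ are understood componentwise.

A fraction $h_i>0$ of the infected in group $i$ need intensive care. We use the norm $|y|=\sum_ih_i|y_i|$ throughout, so the ICU \emph{load} is $|y(t)|=h\cdot y(t)$. The capacity is $\gamma>|\eps|$, and a policy is \emph{feasible} if $|y(t)|\le\gamma$ for all $t$. The cost accumulated by date $t$ and the total cost are
\[
\cC_t(u)=\int_0^t(1-u(s))\,ds,\qquad \cC(u)=\cC_\infty(u).
\]
The planner minimizes $\cC$ over feasible policies. For $d=1$ this is, up to units, the program of Miclo et al.\ (2020), restricted to policies that do not raise transmission above its natural level.

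We shall establish a stronger property than optimality. Call a feasible policy $u^*$ \emph{uniformly optimal} if, for every feasible policy $u$,
\[
\cC_t(u^*)\le\cC_t(u)\ \text{ for all }t\ge0,\qquad\text{and}\qquad
\cC(u^*)<\cC(u)\ \text{ unless }u=u^*\text{ a.e.}
\]

For $x$ with positive components, let $\rho(x)$ be the Perron root of $A(x)$, that is, the reproduction number. Let $v(x)$ and $\ell(x)$ be the positive right and left eigenvectors of norm one. All three are smooth functions of $x$. We also write
\[
r=\frac{|A(x)y|}{|y|},
\]
so that the load grows at the rate $ur-1$.

\section{Analysis}

\subsection{The dynamic}

Adding the equations in \eqref{sir} gives $x(t)+y(t)+\int_0^ty=n$. Hence $\int_0^\infty y\le n$, and since $y$ is Lipschitz, $y(t)\to0$ under every policy.

Define \emph{activity time} by $\tau=\int_0^tu=t-\cC_t(u)$, and put
\[
Z=\int_0^tuy\,ds\le n,\qquad w=e^{\cC_t(u)}y .
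\]
Then $\dot w=u(A(x)-I)w$. Neither $Z$ nor $w$ moves while $\tau$ stands still, so both are functions of $\tau$. Let
\[
M(\tau)=\inf\Big\{t\ge0:\int_0^tu\ge\tau\Big\}-\tau\in[0,\infty]
\]
be the cost paid before activity time $\tau$ is reached. In particular $M(\infty)=\cC(u)$. With primes for derivatives in $\tau$, the dynamic becomes
\begin{equation}\label{act}
Z'=e^{-M}w,\qquad w'=(A(x)-I)w,\qquad x=(n-\eps)\circ e^{-BZ},
\end{equation}
with $Z(0)=0$, $w(0)=\eps$ and $y=e^{-M}w$.

We call any non-decreasing function $M:\RR_+\to[0,\infty]$ a \emph{schedule}. With $e^{-\infty}=0$, each schedule determines a unique solution of \eqref{act} for all $\tau\ge0$. The schedule is feasible if $e^{-M}|w|\le\gamma$. Since $M$ is non-decreasing, this is equivalent to
\begin{equation}\label{feas}
M(\tau)\ \ge\ \max_{\sigma\le\tau}\Big[\ln\frac{|w(\sigma)|}{\gamma}\Big]_+\qquad\text{for all }\tau .
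\end{equation}

The \emph{box schedule} $M^*$ is defined by equality in \eqref{feas}, which is a reflection in the sense of Skorokhod (1961). Equality makes $e^{-M(\tau)}$ a bounded Lipschitz functional of the past of $w$, so Picard iteration gives a unique global solution of \eqref{act}. Since $(\ln|w|)'=r-1$ is bounded, $M^*$ is Lipschitz. It is the schedule of the \emph{box policy} $u^*=1/(1+M^{*\prime})$, which satisfies, for almost every $t$,
\begin{equation}\label{box}
u^*(t)=\begin{cases}1&\text{if }|y(t)|<\gamma,\\ 1/r(t)&\text{if }|y(t)|=\gamma.\end{cases}
\end{equation}
Because $y\to0$, the schedule $M^*$ is eventually constant. We let $T$ be the first activity time at which it takes its final value $\cC(u^*)$.

Inequality \eqref{feas} does not by itself make $M^*$ the smallest feasible schedule, because $w$ depends on $M$ through $x$. That dependence is the whole difficulty.

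\subsection{Optimization}

Our main result places no restriction on the network or on the ICU risks.

\begin{theorem}\label{T1}
Suppose that $\rho(n)>1$. There is $\kappa>0$, depending only on $(B,h,n)$, such that the following holds whenever
\begin{equation}\label{small}
\gamma\le\kappa\qquad\text{and}\qquad\big|\,\eps-|\eps|\,v(n)\big|\le\kappa\gamma .
\end{equation}
\begin{enumerate}
\item[(a)] The box policy is uniformly optimal.
\item[(b)] There are dates $0<t_1<t_2$ such that $u^*=1/r<1$ on $(t_1,t_2)$ and $u^*=1$ elsewhere. The load equals $\gamma$ exactly on $[t_1,t_2]$, and $t_1$ is the only discontinuity of $u^*$.
\item[(c)] Let $X$ solve $dX/ds=-\rho(X)v(X)$ with $X(0)=n$. There is a unique $s^*$ with $\rho(X(s^*))=1$, and
\[
\cC(u^*)=\frac1\gamma\int_0^{s^*}\big(\rho(X(s))-1\big)\,ds+O(1),
\]
where the error is bounded by a constant depending only on $(B,h,n)$.
\end{enumerate}
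\end{theorem}

The condition on the seed holds for every $\eps$ with $|\eps|\le\kappa\gamma/2$, wherever in the network the outbreak begins. It also holds for seeds of any size below capacity whose composition is close to $v(n)$, the composition of a freely growing outbreak. The proof of (c) shows that restrictions end within $O(\gamma)$ of $X(s^*)$. This identifies the point of the herd-immunity surface that the optimal policy selects.

Mixing is \emph{separable} if $B_{ij}=a_ib_j$ for some susceptibilities $a_i>0$ and infectivities $b_j>0$. This includes proportionate mixing, as well as homogeneous mixing with age-dependent severity. In this case no smallness is needed.

\begin{theorem}\label{T2}
If mixing is separable, the box policy is uniformly optimal for all $h$, all $\eps$ and all $\gamma>|\eps|$.
\end{theorem}

Theorem~\ref{T2} does not assume that the load has a single peak, or that the constraint binds on a single interval.

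Uniform optimality has two immediate consequences. If $D\ge0$ is non-increasing, then $\int_0^\infty D(t)(1-u(t))\,dt$ is a non-negative mixture of the costs $\cC_t(u)$, $t\le\infty$, so $u^*$ minimizes it. This covers every form of discounting, including the case where $D(t)$ is the probability that no cure has ended the problem by date $t$. Moreover, every other policy that costs at most $\cC(u^*)$ must exceed the capacity. So, when $\cC(u^*)>0$, the box policy is the unique minimizer of the peak load under the budget $\cC(u^*)$. This extends the result of Molina and Rapaport (2022) to the settings of Theorems~\ref{T1} and~\ref{T2}.

One might now expect filling the box to be optimal, or at least nearly so, in general. It is not.

\begin{theorem}\label{T3}
For every $K>0$ there are $d$, $n$, $h$, $\gamma$ and a symmetric irreducible matrix $B$ with the following property. For every seed $\eps=(\eps_1,0,\dots,0)$ with $0<\eps_1\le n_1/2$, there is a feasible policy $u$, equal to $0$ on one interval and to $1$ elsewhere, such that
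\[
\cC(u^*)>K\,\cC(u).
\]
\end{theorem}

The seed may be arbitrarily small, so the condition $\gamma\le\kappa$ cannot be removed from Theorem~\ref{T1}. Likewise, separability cannot be removed from Theorem~\ref{T2}. The cheaper policy locks down while the ICUs are almost empty, and they never fill afterwards. Under the box policy, pairs of communities peak at the same time, and the lockdowns needed for the earlier pairs bring the later pairs into step.

All three theorems are proved in the Appendix.

\section{Concluding discussion}

Rule \eqref{box} asks the planner to watch the aggregate load and to hold it at capacity when necessary. It requires no knowledge of who meets whom. We have shown that a planner who knew the entire contact matrix could do no better with population-wide restrictions, provided that mixing is separable or that capacity and seed are small. Outside these cases, such knowledge can reduce the cost by an arbitrarily large factor, because it allows the planner to separate waves that would otherwise coincide.

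The results have limits. The threshold $\kappa$ depends on how quickly the network mixes, and our proof does not give a useful numerical value for it. We do not characterize the optimum on general networks at intermediate capacities. The passage to activity time uses three features of the model: the cost is linear, all groups have the same removal rate, and restrictions scale all contacts equally. Latent periods and restrictions targeted at particular groups lead to different problems. For targeted restrictions, Theorem~\ref{T1}(c) supplies the benchmark against which their gain should be measured.

\section{Appendix: Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

The argument is organized as follows.
\begin{itemize}
\item The box policy is uniformly optimal if, in activity time, it leaves the fewest susceptibles in every group.
\item When capacity is small, the composition of the infected follows the Perron vector. This gives the shape and the cost of the box policy.
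\item Any competitor is then a delayed copy of the box trajectory, up to an error that is small relative to the delay. This proves Theorem~\ref{T1}.
\item Under separable mixing, a competitor can be replaced by the box schedule on successive short intervals. This proves Theorem~\ref{T2}.
\item Theorem~\ref{T3} follows by adding communities whose peaks coincide under the box policy but not under an early lockdown.
\end{itemize}
A tilde, hat or star on a variable indicates the schedule to which it belongs.

\subsection{Comparison of schedules}

\begin{lemma}\label{comp}
Let $M$ and $\wt M$ be schedules.
\begin{enumerate}
\item[(a)] If $\wt w(\tau_a)\ge w(\tau_a)$ and $\wt x\ge x$ on $[\tau_a,\tau_b]$, where $\tau_a<\tau_b$, then $\wt w\ge w$ on that interval. If also $\wt x\not\equiv x$ there, then $|\wt w(\tau_b)|>|w(\tau_b)|$.
\item[(b)] If $M(\tau)=\wt M(\min(\tau,\tau_0))$ for some $\tau_0$, then $\wt Z\le Z$ and $\wt w\ge w$ everywhere.
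\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
(\wt w-w)'=(A(\wt x)-I)(\wt w-w)+(\wt x-x)\circ Bw .
\]
The matrix $A(\wt x)$ is non-negative. By irreducibility, all components of $Bw$ are positive for $\tau>0$. Variation of constants gives (a).

For (b), note that $(x+Z)'=-e^{-M}w'$. Integration by parts shows that $x+Z+y$ is non-increasing under any schedule, and constant where the schedule is constant. Let $k$ be its value at $\tau_0$, and put $F(Z)=k-(n-\eps)\circ e^{-BZ}-Z$. After $\tau_0$ we have $Z'=F(Z)$ and $\wt Z'\le F(\wt Z)$, with the same initial value. The field $F$ is smooth, and $F_i$ is non-decreasing in $Z_j$ for $j\ne i$. For such fields, Kamke's comparison theorem says that a subsolution stays below the solution (see Walter, 1998). Hence $\wt Z\le Z$, and (a) applies.
\end{proof}

\begin{lemma}\label{suff}
\begin{enumerate}
\item[(a)] Let $\wt u$ be a policy. If $\wt M\ge M^*$ on $[0,T]$, then $\cC_t(\wt u)\ge\cC_t(u^*)$ for all $t$. If $\wt M=M^*$ a.e.\ on $[0,T]$ and $\cC(\wt u)=\cC(u^*)$, then $\wt u=u^*$ a.e.
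\item[(b)] If $\wt Z\le Z^*$ on $[0,T]$ for every feasible policy, then $u^*$ is uniformly optimal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $M^*$ is constant after $T$, we have $\wt M\ge M^*$ everywhere. Thus $\wt u$ reaches each activity time no earlier than $u^*$ does, which means $\int_0^t\wt u\le\int_0^tu^*$ for all $t$. Under the second hypothesis, the monotonicity of $\wt M$ and the continuity of $M^*$ force $\wt M=M^*$ everywhere. The two integrals then agree for all $t$.

(b) Lemma~\ref{comp}(a) gives $\wt w\ge w^*$ on $[0,T]$, so $\wt M\ge M^*$ there by \eqref{feas}. Suppose that the total costs are equal and that $T>0$, the case $T=0$ being trivial. By the definition of $T$,
\[
|w^*(T)|=\gamma e^{M^*(T)}\ge\gamma e^{\wt M(T)}\ge|\wt w(T)| .
\]
So $\wt x=x^*$ on $[0,T]$ by Lemma~\ref{comp}(a), and then $\wt w=w^*$. The equation $x'=-e^{-M}A(x)w$ gives $\wt M=M^*$ a.e.\ on $[0,T]$. Now apply (a).
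\end{proof}

\subsection{The composition of the infected}

In this subsection and the next two we assume \eqref{small}, with $\kappa$ sufficiently small. The letters $c$ and $C$ denote positive constants that depend only on $(B,h,n)$ and may change from line to line. We write $o(1)$ for a quantity that tends to zero with $\kappa$, uniformly in $\gamma$, $\eps$, the policy and the time. The symbol $o(L)$ means $o(1)L$.

Let $\eta=|y|$ be the load, and let $z=w/|w|$ be the composition of the infected. It lies in the simplex $\Sigma=\{z\ge0:h\cdot z=1\}$. Then $r=h\cdot A(x)z$, and \eqref{act} gives
\begin{equation}\label{driven}
Z'=\eta z,\qquad z'=f(x,z):=A(x)z-\big(h\cdot A(x)z\big)z,\qquad x=(n-\eps)\circ e^{-BZ}.
\end{equation}
We shall use \eqref{driven} with an arbitrary measurable input $\eta$ taking values in $[0,\gamma]$, whether or not it comes from a policy. A solution starting from $Z=0$, $z=\eps/|\eps|$ is called a \emph{driven trajectory}. Along it, $|Z|=\int\eta$. We only consider solutions with $Z\ge0$ and $|Z|\le|n|+1$, so that $x$ stays in a fixed compact subset $\mathcal X$ of the open positive orthant. Every feasible policy gives a driven trajectory.

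\begin{lemma}\label{contr}
Let $x(\cdot)$ be a continuous path in $\mathcal X$, and let $z'=f(x,z)$ in $\Sigma$. Let $\omega$ be either
\begin{enumerate}
\item[(a)] the difference $\zeta-z$, where $\zeta\in\Sigma$ and $\zeta'=f(x,\zeta)+g$, or
\item[(b)] a solution of $\omega'=f_z(x,z)\omega+g$ with $h\cdot\omega=0$.
\end{enumerate}
Then, for $\sigma\le\tau$,
\[
|\omega(\tau)|\le Ce^{-c(\tau-\sigma)}|\omega(\sigma)|+C\int_\sigma^\tau e^{-c(\tau-s)}|g(s)|\,ds .
\]
\end{lemma}

\begin{proof}
The flow of $f$ on $\Sigma$ is $\Pi_{\tau,\sigma}(z)=\Phi_{\tau,\sigma}z/|\Phi_{\tau,\sigma}z|$, where $\Phi$ is the propagator of the linear equation with matrix $A(x(\cdot))$. These maps are uniformly Lipschitz for $\tau-\sigma\le1$. Since $cB\le A(x)\le CB$ and $B$ is irreducible, all entries of $\Phi_{\sigma+1,\sigma}$ lie in $[c,C]$. By Birkhoff (1957), such a matrix contracts Hilbert's projective metric by a factor less than one that depends only on $C/c$. Also, $\Pi_{\sigma+1,\sigma}$ maps $\Sigma$ into a fixed compact set of positive vectors, on which that metric is equivalent to the norm.

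Hence $\Pi_{\tau,\sigma}$ has Lipschitz constant at most $Ce^{-c(\tau-\sigma)}$. The same bound holds for its differential on vectors tangent to $\Sigma$. Case (b) follows by variation of constants. Case (a) follows by integrating $\frac{d}{ds}\Pi_{\tau,s}(\zeta(s))=D\Pi_{\tau,s}(\zeta(s))\,g(s)$.
\end{proof}

Put $\delta=|z(0)-v(n)|\le2$. We have $f(x,v(x))=0$, and $|v(x)'|\le C\gamma$ along a driven trajectory. Lemma~\ref{contr}(a) with $\zeta=v(x)$ therefore gives
\begin{equation}\label{track}
|z-v(x)|+|z'|+|r-\rho(x)|\le C(\delta e^{-c\tau}+\gamma).
\end{equation}
Furthermore, $\rho(x)'=\ell\cdot A'v/(\ell\cdot v)$ with $A'=-\eta\diag(x\circ Bz)B$. No column of $B$ vanishes, so
\begin{equation}\label{rho}
-C\eta\le\rho(x)'\le-c\eta .
\end{equation}

The next estimate holds over the whole epidemic, although its duration is of order $1/\gamma$ or more.

\begin{lemma}\label{stab}
On $[\sigma,\tau]$, let $(Z^1,z^1)$ solve \eqref{driven}. Let $(Z^2,z^2)$, with $z^2\in\Sigma$, solve \eqref{driven} with the same input $\eta$ and with a term $g$ added to the equation for $z$. Then
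\[
|Z^1-Z^2|(\tau)\le C\Big(|Z^1-Z^2|(\sigma)+\gamma\,|z^1-z^2|(\sigma)+\gamma\int_\sigma^\tau|g|\Big).
\]
\end{lemma}

\begin{proof}
Let $E(s)=\max_{[\sigma,s]}|Z^1-Z^2|$. By Lemma~\ref{contr}(a),
\[
|z^1-z^2|(s)\le Ce^{-c(s-\sigma)}|z^1-z^2|(\sigma)+CE(s)+C\int_\sigma^se^{-c(s-\xi)}|g(\xi)|\,d\xi .
\]
Multiply by $\eta(s)\le\gamma$ and integrate. This bounds $E(s)$ by the right-hand side in the lemma plus $C\int_\sigma^s\eta E$. Since $\int\eta\le|n|+1$, Gronwall's inequality concludes the proof.
\end{proof}

\subsection{The shape and the cost of the box policy}

Here and in the next subsection, unmarked variables refer to the box trajectory.

Let $\tau_1>0$ be the first time at which $\eta=\gamma$. Before $\tau_1$ we have $M=0$ and $\eta'/\eta=r-1$. As long as $|Z|$ is below a small constant $c_0$, \eqref{track}, \eqref{rho} and $\rho(n)>1$ give $r-1\ge c-Ce^{-c\tau}$. Consequently
\begin{equation}\label{growth}
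\eta(\sigma)\le Ce^{-c(\tau-\sigma)}\eta(\tau)\quad(\sigma\le\tau),\qquad|Z(\tau)|\le C\eta(\tau)\le C\gamma .
\end{equation}
Since $C\gamma<c_0$, these bounds persist up to $\tau_1$, and $\tau_1$ is finite.

Because $r$ is bounded, $\gamma\le|\eps|e^{C\tau_1}$. By \eqref{small}, $\delta e^{-C\tau_1}\le\delta|\eps|/\gamma\le\kappa$. Together with $\delta\le2$, this shows that
\begin{equation}\label{forget}
\delta e^{-c\tau_1}=o(1)\qquad\text{for each fixed }c>0 .
\end{equation}
Hence, on \emph{every} driven trajectory,
\begin{equation}\label{late}
|z-v(x)|+|z'|+|r-\rho(x)|=o(1)\quad\text{and}\quad\min_iz_i\ge c\qquad\text{for }\tau\ge\tau_1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
We have $r(\tau_1)=\rho(n)+o(1)>1$. From $\tau_1$ on, take $M'=r-1$, so that $\eta=\gamma$, until the first time $T_0$ at which $r=1$. This time is finite because $Z\le n$. Keep $M$ constant after $T_0$. We show that $r<1$ on $(T_0,\infty)$. The schedule so defined is then $M^*$, we have $T_0=T$, and (b) holds with $t_1=\tau_1$ and $t_2=T+M^*(T)$.

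It is enough to prove that $r'(\sigma)<0$ whenever $\sigma\ge T_0$, $r(\sigma)=1$ and $r\le1$ on $[T_0,\sigma]$. Indeed, $r$ then falls below one at $T_0$ and can have no first return to one.

Fix such a $\sigma$, and note that $\eta\le\gamma$ up to that time. By \eqref{late}, $\rho(x)=1+o(1)$ at both $T_0$ and $\sigma$. By \eqref{rho}, the same holds between them, and $T_0-\tau_1\ge c/\gamma$. Therefore $r=1+o(1)$ on $[T_0,\sigma]$, and $\eta'=o(\eta)$ on $[\tau_1,\sigma]$. For each fixed $c>0$ it follows that
\begin{equation}\label{slow}
\int_{\tau_1}^\tau e^{-c(\tau-s)}\eta(s)\,ds\le C\eta(\tau)\quad(\tau_1\le\tau\le\sigma),\qquad e^{-c(\sigma-\tau_1)}=o(\eta(\sigma)).
\end{equation}
The second bound uses $\eta(\sigma)\ge\gamma e^{-c(\sigma-\tau_1)/2}$ and the lower bound on $T_0-\tau_1$.

Differentiating $z'=f(x,z)$ twice, with $x'=-\eta\,x\circ Bz$, gives
\[
z''=f_zz'+O(\eta),\qquad z'''=f_zz''+O\big((|z'|+\eta)^2+|\eta'|\big)
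\]
almost everywhere on $[\tau_1,\sigma]$. Apply Lemma~\ref{contr}(b) and \eqref{slow} to each equation in turn. The first gives $|z'(\tau)|\le C(e^{-c(\tau-\tau_1)}+\eta(\tau))$. The second then gives $z''(\sigma)=o(\eta(\sigma))$.

Finally, $z''=(A-rI)z'+A'z-r'z$. Take the scalar product with $\ell(x)$ at time $\sigma$, and use $\rho-r=o(1)$:
\[
r'\,\ell\cdot z=\ell\cdot A'z+(\rho-r)\,\ell\cdot z'-\ell\cdot z''
=-\eta\sum_i\ell_ix_i(Bz)_i^2+o(\eta)<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(c)]
In the variable $s=|Z|$ we have $dx/ds=-A(x)z$, whereas $dX/ds=-A(X)v(X)$. By \eqref{track},
\[
\int|z-v(x)|\,ds=\int\eta\,|z-v(x)|\,d\tau\le C\gamma .
\]
Gronwall's inequality gives $x=X(s)+O(\gamma)$. Since $T\ge c/\gamma$, \eqref{track} also gives $\rho(x(T))=1+O(\gamma)$. As in \eqref{rho}, $\rho(X(s))$ is strictly decreasing, with slope at most $-c$ on $[0,|n|+1]$. So $s^*$ exists, is unique, and equals $|Z(T)|+O(\gamma)$. Using \eqref{track}, $T-\tau_1\le|n|/\gamma$ and $|Z(\tau_1)|\le C\gamma$, we obtain
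\[
\cC(u^*)=\int_{\tau_1}^T(r-1)\,d\tau=\int_{\tau_1}^T(\rho(x)-1)\,d\tau+O(1)
=\frac1\gamma\int_0^{s^*}(\rho(X)-1)\,ds+O(1).\qedhere
\]
\end{proof}

\subsection{Optimality for small capacity}

Fix a feasible policy with schedule $\wt M$. We first measure how far it has fallen behind by time $\tau_1$.

\begin{lemma}\label{early}
We have $\wt Z\le Z$ on $[0,\tau_1]$, and there is $L\in[0,C\gamma]$ such that
\[
Z(\tau_1)-\wt Z(\tau_1)=L\,v(n)+o(L),\qquad|\wt z(\tau_1)-z(\tau_1)|\le CL .
\]
\end{lemma}

\begin{proof}
All times in this proof lie in $[0,\tau_1]$, where $M^*=0$ and $w=\eta z$. Lemma~\ref{comp}(b) with $\tau_0=0$ gives $\wt Z\le Z$ and $\wt w\ge w$. Put
\[
\pi=1-e^{-\wt M},\qquad P(\tau)=\int_0^\tau\pi\eta z,\qquad L=|P(\tau_1)|=\int_0^{\tau_1}\pi\eta\le C\gamma .
\]
Then
\begin{equation}\label{lag}
0\le Z-\wt Z=P-\int_0^\tau e^{-\wt M}(\wt w-w)\le P .
\end{equation}
Since $|P|$ is non-decreasing, Lemma~\ref{contr}(a) gives $|\wt z-z|\le C|P|$. This proves the last assertion, and also gives $|\wt r-r|\le C|P|$.

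The function $\pi$ is non-decreasing, so \eqref{growth} yields $|P|\le C\pi\eta$. Therefore
\[
\ln\frac{|\wt w|}{|w|}=\int_0^\tau(\wt r-r)\le CL,\qquad|\wt w-w|=|\wt w|-|w|\le CL\eta .
\]
The integral in \eqref{lag} is thus $O(\gamma L)$.

It remains to find the direction of $P(\tau_1)$. By \eqref{track} and \eqref{growth},
\[
|P(\tau_1)-Lv(n)|\le C\gamma L+C\delta\int_0^{\tau_1}\pi\eta e^{-c\tau}
\le C\gamma L+C\delta L\,\frac{\int_0^{\tau_1}\eta e^{-c\tau}}{\int_0^{\tau_1}\eta}.
\]
The second step is Chebyshev's integral inequality for the oppositely monotone functions $\pi$ and $e^{-c\tau}$, with weight $\eta$. The last ratio is at most $Ce^{-c\tau_1}$, with a smaller $c$. This is clear if $\tau_1\le1$. Otherwise it follows from \eqref{growth} and $\int_{\tau_1-1}^{\tau_1}\eta\ge c\gamma$. Now \eqref{forget} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
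By Lemmas~\ref{suff}(b) and~\ref{early}, it suffices to prove $\wt Z\le Z$ on $[\tau_1,T]$. Put $\lambda=L/\gamma\le C$. Let $(\wh Z,\wh z)$ be the driven trajectory with input $\wt\eta$ on $[0,\tau_1]$ and input $\gamma$ on $(\tau_1,T+\lambda]$. It need not come from a policy. It satisfies $|\wh Z|\le|Z(T)|+L\le|n|+1$, so \eqref{late} applies to it. We show that $\wt Z\le\wh Z\le Z$ on $[\tau_1,T]$.

\emph{First inequality.} Define a delayed clock by
\[
\sigma(\tau)=\tau_1+\frac1\gamma\int_{\tau_1}^\tau\wt\eta .
\]
Feasibility gives $0\le\sigma'\le1$. The pair $(\wh Z(\sigma(\tau)),\wh z(\sigma(\tau)))$ coincides with $(\wt Z,\wt z)$ at $\tau_1$. It solves \eqref{driven} with input $\wt\eta$ and the added term $g=(\sigma'-1)\,\wh z'(\sigma)$. By \eqref{late}, $\int_{\tau_1}^\tau|g|=o(1)(\tau-\sigma(\tau))$. Lemma~\ref{stab} now gives
\[
\big|\wt Z(\tau)-\wh Z(\sigma(\tau))\big|=o(1)\,\gamma\,(\tau-\sigma(\tau)).
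\]
On the other hand, \eqref{late} gives $\wh Z_i(\tau)-\wh Z_i(\sigma(\tau))\ge c\gamma(\tau-\sigma(\tau))$ for every $i$. For small $\kappa$, it follows that $\wt Z(\tau)\le\wh Z(\tau)$.

\emph{Second inequality.} On $[\tau_1,\tau_1+\lambda]$ we have $\wh z=v(n)+o(1)$ and $\wh z'=o(1)$. By Lemma~\ref{early},
\begin{align*}
\wh Z(\tau_1+\lambda)&=\wt Z(\tau_1)+Lv(n)+o(L)=Z(\tau_1)+o(L),\\
\gamma\,|\wh z(\tau_1+\lambda)-z(\tau_1)|&\le\gamma\,(o(1)\lambda+CL)=o(L).
\end{align*}
On $[\tau_1,T]$, both the box trajectory and $(\wh Z,\wh z)(\cdot+\lambda)$ solve \eqref{driven} with input $\gamma$. Lemma~\ref{stab} with $g=0$ gives $|\wh Z(\tau+\lambda)-Z(\tau)|=o(L)$. By \eqref{late}, $\wh Z_i(\tau+\lambda)-\wh Z_i(\tau)\ge cL$ for every $i$. For small $\kappa$, it follows that $\wh Z(\tau)\le Z(\tau)$.

All the estimates are uniform in the competing policy, so one value of $\kappa$ serves for all of them.
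\end{proof}

\subsection{Separable mixing}

Let $B_{ij}=a_ib_j$. As is well known (e.g., Novozhilov, 2008), the susceptibles are then described by a single exposure variable $\theta=b\cdot Z$, through $x_i=x_i(0)e^{-a_i\theta}$. Put $p=b\cdot w$ and $q=h\cdot w$. Then \eqref{act} gives
\begin{equation}\label{sep}
\theta'=e^{-M}p,\qquad p'=(R(\theta)-1)p,\qquad q'=Q(\theta)p-q,
\end{equation}
where $R(\theta)=\sum_ib_ia_ix_i$ and $Q(\theta)=\sum_ih_ia_ix_i$ are positive, bounded and Lipschitz on $\RR_+$. The load is $e^{-M}q$. On $[0,T]$, both $p$ and $q$ are bounded above and away from zero, uniformly over all schedules. Constants in this subsection may depend on all the data, but not on the schedule.

Fix a horizon $\bar\tau\le T$. Call a schedule on $[0,\bar\tau]$ \emph{admissible} if it is bounded and its load is at most $\gamma$ there.

\begin{lemma}\label{local}
There is $\delta>0$ with the following property. If $\wt M$ is admissible and equals $M^*$ a.e.\ on $[0,\tau_a]$, then $\wt\theta\le\theta^*$ on $[0,\min(\tau_a+\delta,\bar\tau)]$.
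\end{lemma}

\begin{proof}
The two trajectories agree up to $\tau_a$. For $\tau_a\le\tau\le\min(\tau_a+\delta,\bar\tau)$, put $E(\tau)=\max_{[\tau_a,\tau]}|\theta^*-\wt\theta|$. By \eqref{sep},
\[
|\ln(\wt p/p^*)|+|\ln(\wt q/q^*)|\le C\delta E .
\]
By \eqref{feas}, $\wt M\ge M^*-C\delta E$. Thus $\wt M-M^*=[\wt M-M^*]_++O(\delta E)$. Integrating the equation for $\theta$ gives
\[
|\theta^*-\wt\theta-P|\le C\delta^2E,\qquad\text{where}\quad
P(\tau)=\int_{\tau_a}^\tau\theta^{*\prime}\big(1-e^{-[\wt M-M^*]_+}\big).
\]
The function $P$ is non-negative and non-decreasing. If $C\delta^2\le1/4$, we get $E\le2P$, and then $\theta^*-\wt\theta\ge P/2\ge0$.
\end{proof}

This ordering is only local. The next lemma lets us restart the comparison without increasing the cost.

\begin{lemma}\label{imit}
Let $\wt M$ be admissible, with $\wt\theta\le\theta^*$ on $[0,\tau_b]$, where $0<\tau_b\le\bar\tau$. There is an admissible $\wh M\le\wt M$ that equals $M^*$ on $[0,\tau_b)$. If $\wt\theta\not\equiv\theta^*$ on $[0,\tau_b]$, the load under $\wh M$ is bounded away from $\gamma$ on $[\tau_b,\bar\tau]$.
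\end{lemma}

\begin{proof}
By Lemma~\ref{comp}(a) and \eqref{feas}, $w^*\le\wt w$ and $M^*\le\wt M$ on $[0,\tau_b]$. Put $D=\wt q(\tau_b)-q^*(\tau_b)\ge0$. It is positive if $\wt\theta\not\equiv\theta^*$.

Take $\wh M=M^*$ on $[0,\tau_b)$. Then take $\wh M=\wt M$ up to the first time $\tau_c\ge\tau_b$ at which $\wh\theta=\wt\theta$, or up to $\tau_c=\bar\tau$ if there is no such time. On $[\tau_b,\tau_c]$ we have $\wh\theta\ge\wt\theta$, so $\wh w\le\wt w$. By \eqref{sep}, since $Q$ is decreasing, $\wt q-\wh q\ge De^{-(\tau-\tau_b)}$ there. If $\tau_c=\bar\tau$, we are done.

Otherwise, we let $\wh M$ pay the same cost as $\wt M$ at each level of exposure. The function $\wt\theta$ is increasing and bi-Lipschitz. Let $\wt\tau(\theta)$ be its inverse, and put $\mu(\theta)=\wt M(\wt\tau(\theta))$. In the variable $\theta$, system \eqref{sep} reads
\[
\frac{d\tau}{d\theta}=\frac{e^\mu}{p},\qquad\frac{dp}{d\theta}=e^\mu(R-1),\qquad\frac{dq}{d\theta}=e^\mu\Big(Q-\frac qp\Big).
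\]
Continue $(\wh\tau,\wh p,\wh q)$ by these equations from $\theta=\wt\theta(\tau_c)$, as long as $\wh p>0$ and $\theta\le\wt\theta(\bar\tau)$. At equal values of $\theta$, the difference $\wt p-\wh p$ is a non-negative constant. Hence $\wh\tau\ge\wt\tau$. Also $\wh q>0$, so
\[
\frac{d}{d\theta}(\wt q-\wh q)=e^\mu\Big(\frac{\wh q}{\wh p}-\frac{\wt q}{\wt p}\Big)\ge-(\wt q-\wh q)\frac{d\wt\tau}{d\theta}.
\]
It follows that $\wt q-\wh q\ge De^{-T}$.

The clock $\wh\tau$ reaches $\bar\tau$. Indeed, either $\theta$ reaches $\wt\theta(\bar\tau)$, or the Lipschitz function $\wh p$ tends to zero, in which case $\wh\tau\to\infty$. So the formula $\wh M(\wh\tau(\theta))=\mu(\theta)$ extends $\wh M$ to a schedule on $[0,\bar\tau]$. Since $\wh\tau\ge\wt\tau$, we have $\wh M\le\wt M$. The load on $[\tau_b,\bar\tau]$ is at most $\gamma-De^{-T-\wt M(\bar\tau)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
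Let $\wt M$ be admissible. Apply Lemmas~\ref{local} and~\ref{imit} alternately, starting from $\tau_a=0$. After finitely many steps we obtain a schedule below $\wt M$ that equals $M^*$ on $[0,\bar\tau)$. As $M^*$ is continuous,
\begin{equation}\label{horizon}
\wt M(\bar\tau)\ge M^*(\bar\tau).
\end{equation}
This is also true when $\wt M(\bar\tau)=\infty$. Since $\bar\tau\le T$ is arbitrary, every feasible policy has $\wt M\ge M^*$ on $[0,T]$.

Now let a feasible policy have total cost $M^*(T)$, and take $\bar\tau=T$. Let $\tau_a\le T$ be the largest time such that $\wt M=M^*$ a.e.\ on $[0,\tau_a]$. Suppose that $\tau_a<T$, and choose $\tau_b$ with $\tau_a<\tau_b<\min(\tau_a+\delta,T)$. Then $\wt\theta\le\theta^*$ on $[0,\tau_b]$. The two are not identical there, since \eqref{sep} would otherwise give $\wt M=M^*$ a.e.\ on $[0,\tau_b]$.

Lemma~\ref{imit} provides $\wh M$, with $\wh M(T)\le M^*(T)$ and with load bounded away from $\gamma$ on $[\tau_b,T]$. On that interval, replace it by $\max(\wh M-s,M^*(\tau_b))$. By continuous dependence in \eqref{sep}, the new schedule is admissible for small $s>0$. Since $M^*(\tau_b)<M^*(T)$, its value at $T$ is less than $M^*(T)$. This contradicts \eqref{horizon}. Hence $\tau_a=T$, and Lemma~\ref{suff}(a) completes the proof.
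\end{proof}

\subsection{Networks on which filling the box fails}

During the construction we take $\gamma=1$, give every group size one, and allow $B$ to be reducible and $h$ and $x(0)$ to have zero entries. The load is still $h\cdot y$. The construction of $M^*$, its eventual constancy and the weak inequalities of Lemma~\ref{comp} remain valid. At the end we return to the original model.

The constant schedule $M\equiv m$ represents a complete lockdown of length $m$ followed by no regulation. Call a network \emph{$m$-safe} if its initial load is less than one, and the supremum of its load under this schedule is less than one.

We start with three groups. Group 1 is entirely infected at time zero, and groups 2 and 3 are entirely susceptible. The only nonzero rates are $B_{21}=b$ and $B_{31}=1$, where $b>0$ is small. The only nonzero weight is $h_2=e^2/b$. Under any schedule,
\[
w_1=e^{-\tau},\qquad Z_1=\int_0^\tau e^{-M(\sigma)-\sigma}d\sigma\le1,
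\]
\[
h\cdot w=e^{2-\tau}\int_0^\tau e^{-bZ_1},\qquad w_3=e^{-\tau}\int_0^\tau e^{-Z_1}.
\]
Since $\tau e^{2-\tau}\le e$, this network is $m$-safe for every $m>1$. As $b\to0$, its box schedule converges uniformly to
\[
M^\circ(\tau)=\max_{\sigma\le\tau}\,[\,2-\sigma+\ln\sigma\,]_+ ,
\]
which is less than $1$ before $\tau=1$ and equal to $1$ afterwards. For $j\in\{1,3\}$ put
\[
I_j(M)=\int_0^\infty e^{-\tau}w_j(\tau)\,d\tau .
\]
Then $I_1=1/2$ for every schedule. In contrast, $I_3(1)>I_3(M^\circ)$, because $Z_1$ is larger under $M^\circ$. Thus two schedules of equal cost leave different traces in group 3.

We now attach further groups. Each is initially uninfected, receives infection from one earlier group and from itself, and transmits to no other group. The formulas for $w_1$ and $w_3$ remain valid.

\begin{lemma}\label{amp}
For every $\Delta_0>0$ there is $g_0>0$ with the following property. Suppose that a network of this kind is $m$-safe and that, for $j=1$ or $j=3$,
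\[
\Delta:=\frac{M^*(\infty)-m}{2}+\ln\frac{I_j(m)}{I_j(M^*)}\ \ge\ \Delta_0 .
\]
Then two groups can be attached so that the network remains $m$-safe and the cost of the box schedule increases by at least $g_0$.
\end{lemma}

\begin{proof}
Label the new groups $k=1,2$ within this proof. New group $k$ has internal transmission rate $1+k$, and so initial growth rate $k$. The first receives infection from the old group $j$ at rate $\nu_1$, and the second from the old group 1 at rate $\nu_2$.

Let $\varphi_k:\RR\to\RR_+$ be the prevalence along the unregulated S.I.R.\ orbit $y=1-x+(1+k)^{-1}\ln x$, with its peak placed at time zero. It increases strictly before zero, decreases strictly afterwards, and vanishes at both infinities. For some constant $c_k$ we have $\varphi_k(\tau)\sim e^{k(\tau+c_k)}$ as $\tau\to-\infty$. Put $J_1=I_j(M)$ and $J_2=\int_0^\infty e^{-2\tau}e^{-\tau}d\tau=1/3$. We claim that the prevalence $y$ in new group $k$ satisfies
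\begin{equation}\label{wave}
\sup_{\tau\ge0}|y(\tau)-\varphi_k(\tau-\sigma_k)|\to0,\qquad\text{where}\quad\sigma_k=c_k+\frac{M(\infty)-\ln(\nu_kJ_k)}{k},
\end{equation}
as $\nu_k\to0$, uniformly over schedules that have a given bound and are constant after a given time.

To see this, fix a small level $\xi>0$. Until $y$ reaches $\xi$, the group's component of $w$ grows at rate at least $k/2$, and $1-x=O(y+\nu_k)$. This phase lasts a time of order $\ln(1/\nu_k)$. The integral of $1-x$ over it is therefore $O(\xi)+o(1)$, where $o(1)$ now refers to $\nu_k\to0$. Variation of constants gives, at the end of the phase,
\[
y=(1+O(\xi)+o(1))\,\nu_kJ_k\,e^{k\tau-M(\infty)} .
\]
Once $M$ is constant, $x+y-(1+k)^{-1}\ln x$ stays within $O(\nu_k)$ of $1$. From the level $\xi$ onwards, the solution thus converges to the stated orbit, with a timing error $O(\xi)+o(1)$. Letting $\xi\to0$ proves \eqref{wave}.

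Let $\nu_1,\nu_2\to0$ in such a way that $\sigma_1=\sigma_2$ for the old box schedule $M^*$. For the schedule $m$ we then have $\sigma_2-\sigma_1=\Delta$. Put $G=\varphi_1(0)+\varphi_2(0)$. There is $G'<G$, depending only on $\Delta_0$, such that
\[
\sup_\tau\big(\varphi_1(\tau+\Delta)+\varphi_2(\tau)\big)<G'\qquad\text{for all }\Delta\ge\Delta_0 .
\]
Give both new groups the weight $1/G'$.

Under the schedule $m$, the load from the old groups is unchanged. Its supremum is less than one, and it tends to zero. By \eqref{wave}, the load from the new groups tends to zero on bounded intervals, and its supremum stays below a constant less than one. So the network is $m$-safe for small $\nu_1,\nu_2$.

Let $T$ be the time at which the old box schedule becomes constant. On $[0,T]$, the new box schedule converges uniformly to the old one. Freeze the new schedule at $T$. By \eqref{wave}, the peak load under the frozen schedule is at least $G/G'-o(1)$. By Lemma~\ref{comp}(b) and \eqref{feas}, the new box schedule therefore has final value at least $M^*(\infty)+\ln(G/G')-o(1)$. Take $g_0=\frac12\ln(G/G')$.
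\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{A large cost ratio.} Consider the three-group network with $j=3$. As $b\to0$ and $m\downarrow1$, we have $M^*(\infty)-m\to0$, while $\Delta\to\ln(I_3(1)/I_3(M^\circ))>0$. We can therefore fix $b$ and $m$ so that one application of Lemma~\ref{amp} gives an $m$-safe network with $M^*(\infty)>m$. Now apply the lemma repeatedly with $j=1$. Then $\Delta=(M^*(\infty)-m)/2$ is positive and increases at each step, so the same $g_0$ serves at all steps. After finitely many steps we have an $m$-safe network with $M^*(T)>Km$. Apart from loops, its graph is a tree directed away from group 1.

\emph{Robustness.} Both properties survive small changes in $h$, in the initial state and in the rows $2,\dots,d$ of $B$. The first row of $B$ may be changed arbitrarily, provided that the first row of $A(x)$ is small initially, and hence at all later times. On bounded time intervals this follows from Gronwall's inequality. It remains to check $m$-safety at large times.

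In the unperturbed network under the schedule $m$, all components of $y$ are positive for $\tau>0$ and tend to zero. Hence $A(x(\infty))$ has spectral radius less than one. Otherwise $\ell\cdot y$ would be positive and non-decreasing for a non-negative left Perron vector $\ell$ of that matrix. Choose a matrix $\bar A$ of spectral radius less than one whose entries strictly exceed those of $A(x(\infty))$. Fix a large $\sigma$. Under all sufficiently small perturbations, $A(x(\sigma))\le\bar A$ and $y(\sigma)$ is small. As $x$ is non-increasing, $y(\tau)\le e^{(\tau-\sigma)(\bar A-I)}y(\sigma)$ stays small for all $\tau\ge\sigma$.

\emph{Small seeds.} Add a small positive rate in the reverse direction of every edge of the tree, and replace the zero entries of $h$ by small positive numbers. Keep these fixed, and set $B_{11}=\beta$ with $\beta$ large. Start with a fraction in $(0,1/2]$ of group 1 infected and everyone else susceptible, and do not regulate.

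While $x_1\ge1/2$ we have $\dot y_1\ge(\beta/2-1)y_1$. The sum $V=\sum_{i>1}y_i$ satisfies $\dot V\le C(V+y_1)$, with $C$ independent of $\beta$ and of the seed. Hence $V=O(y_1/\beta)$ and $Z=O(1/\beta)$ in this phase, which ends with $y_1=1/2-O(1/\beta)$. During a further time $\beta^{-1/2}$ we have $y_1\ge1/3$, so $x_1$ falls below $e^{-\sqrt\beta/3}$, while $Z=O(\beta^{-1/2})$.

At the resulting date $t_0$, the state is as close as we wish to the initial state used above, and the first row of $A(x)$ is as small as we wish, uniformly in the seed. The load is small up to $t_0$, so the box policy has not yet acted. By robustness, the box policy costs more than $Km$, whereas the policy equal to $0$ on $[t_0,t_0+m]$ and to $1$ elsewhere is feasible and costs $m$.

\emph{Symmetry.} The graph is now a tree with positive rates in both directions. There are therefore $n_i>0$, summing to one, with $n_iB_{ij}=n_jB_{ji}$. Replace $(x_i,y_i,B_{ij},h_i)$ by $(n_ix_i,\,n_iy_i,\,B_{ij}/n_j,\,h_i/n_i)$. This preserves the dynamic and the load, and makes the contact matrix symmetric and irreducible. Finally, multiply $h$ and $\gamma$ by a common factor so that all $h_i\le1$.
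\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Acemoglu, D., V. Chernozhukov, I. Werning and M. Whinston (2021). Optimal targeted lockdowns in a multigroup SIR model. \emph{American Economic Review: Insights} 3, 487--502.
\item Acemoglu, D., A. Fallah, A. Giometto, D. Huttenlocher, A. Ozdaglar, F. Parise and S. Pattathil (2024). Optimal adaptive testing for epidemic control: combining molecular and serology tests. \emph{Automatica} 160, 111391.
\item Alutto, M., L. Cianfanelli, G. Como and F. Fagnani (2023). On the dynamic behavior of the network SIR epidemic model. arXiv:2309.14583.
\item Alutto, M., L. Cianfanelli, G. Como, F. Fagnani and F. Parise (2025). Optimal control of behavioral-feedback SIR epidemic model. arXiv:2512.08544.
\item Avram, F., L. Freddi and D. Goreac (2022). Optimal control of a SIR epidemic with ICU constraints and target objectives. \emph{Applied Mathematics and Computation} 418, 126816.
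\item Birkhoff, G. (1957). Extensions of Jentzsch's theorem. \emph{Transactions of the American Mathematical Society} 85, 219--227.
\item Freddi, L. and D. Goreac (2023). Infinite horizon optimal control of a SIR epidemic under an ICU constraint. arXiv:2306.10513.
\item Mei, W., S. Mohagheghi, S. Zampieri and F. Bullo (2017). On the dynamics of deterministic epidemic propagation over networks. \emph{Annual Reviews in Control} 44, 116--128.
\item Miclo, L., D. Spiro and J. Weibull (2020). Optimal epidemic suppression under an ICU constraint. arXiv:2005.01327. Revised version in \emph{Journal of Mathematical Economics} 101 (2022), 102669.
\item Molina, E. and A. Rapaport (2022). An optimal feedback control that minimizes the epidemic peak in the SIR model under a budget constraint. arXiv:2203.05800.
\item Molina, E. and A. Rapaport (2023). Optimal synthesis for a class of $L^\infty$ optimal control problems in the plane with $L^1$ constraint on the input. arXiv:2302.02658.
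\item Novozhilov, A. (2008). On the spread of epidemics in a closed heterogeneous population. \emph{Mathematical Biosciences} 215, 177--185.
\item Richard, Q., S. Alizon, M. Choisy, M. Sofonea and R. Djidjou-Demasse (2021). Age-structured non-pharmaceutical interventions for optimal control of COVID-19 epidemic. \emph{PLoS Computational Biology} 17, e1008776.
\item Samadi, S., B. Butler and P. Par\'e (2026). Robust safety-critical control of networked SIR dynamics. arXiv:2602.02452.
\item Skorokhod, A. (1961). Stochastic equations for diffusion processes in a bounded region. \emph{Theory of Probability and its Applications} 6, 264--274.
\item Walter, W. (1998). \emph{Ordinary Differential Equations}. Springer.
\end{list}

\end{document}
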